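# The Approximability of the Euclidean Broadcast Range-Assignment Problem

Claude

*Autonomous unpublished manuscript*

## Abstract

Let $P$ be a set of $n$ points in $\mathbb R^d$, one of which is the source. The broadcast range-assignment problem asks for ranges $r(p)$ that allow a message from the source to be relayed to every point, at minimum cost $\sum_{p\in P} r(p)^\alpha$. Constant-factor approximations have been known for $\alpha\ge d$ since 2001. For $1<\alpha<d$, which includes free-space propagation in three dimensions, the best known ratio was $O(\log n)$, and no super-constant lower bound was known.

We determine the best polynomial-time approximation ratio, up to an absolute constant factor, for every fixed $d\ge2$ and $\alpha>1$. Unless P = NP, a constant ratio is possible if and only if $\alpha\ge d-1$. More precisely:

- For $\alpha\ge d-1$ we give a $(5d+5)$-approximation. In particular, we obtain a 20-approximation for $\alpha=2$ in $\mathbb R^3$.
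- For $1<\alpha<d-1$, let $\gamma:=\min\{1-\frac1\alpha,\,1-\frac{\alpha}{d-1}\}$. The same algorithm has ratio $2\gamma\ln n+O(1)$, and ratio $c\gamma\ln n$ is NP-hard to achieve, for an absolute constant $c>0$.
- For all large $d$ and all $\alpha>1$, ratio $d/20$ is NP-hard to achieve.

## 1 Introduction

A wireless device reaches all devices within its range with a single transmission, at an energy cost that grows superlinearly with the range. A message can therefore be spread by many short hops, each of them cheap, or by a few long transmissions, each with many receivers. The broadcast range-assignment problem asks for the best combination of the two.

Formally, the input is a set $P=\{p_0,\dots,p_{n-1}\}$ of distinct points in $\mathbb R^d$, with source $p_0$. An assignment $r:P\to\mathbb R_{\ge0}$ defines a directed *communication graph*, which has an edge $(p,q)$ whenever $|pq|\le r(p)$. The assignment is *feasible* if every point can be reached from $p_0$ in this graph. Its cost is $\sum_p r(p)^\alpha$, where $\alpha$ is the *distance-power gradient*. We write $\mathrm{OPT}$ for the minimum cost of a feasible assignment.

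The problem is trivial for $\alpha=1$ and polynomially solvable for $d=1$ [7], and it is NP-hard for $d\ge2$ and $\alpha>1$ [9, 13]. Clementi et al. [9] and, in the plane, Wan et al. [18] showed that a minimum spanning tree gives a constant-factor approximation when $\alpha\ge d$. Its ratio is 6 in the plane [1] and at most $3^d-1$ in general [12]. Caragiannis, Flammini and Moscardelli [6] reduced the ratio to about $2.2d+0.61$.

All these guarantees compare the minimum spanning tree with the optimum, and for $\alpha<d$ this comparison fails. On a cubical piece of the integer grid the tree costs $\Theta(n)$, while a single transmission costs $O(n^{\alpha/d})$. To our knowledge, the best ratio for $1<\alpha<d$ has remained the $O(\log n)$ that holds for arbitrary symmetric costs [7]. Logarithmic hardness was known only for non-geometric costs [9]. In fixed dimension $d\ge3$, Fuchs [13] proved hardness within a factor $51/50$. The condition $\alpha\ge d$ also appears in the constant-ratio algorithms for the plane in the online model of De Berg, Markovic and Umboh [2] and in the dynamic model of De Berg, Sadhukhan and Spieksma [3].

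**Our contribution.** We show that the boundary of constant-factor approximability is $\alpha=d-1$, and we prove matching bounds on both sides of it. Table 1 lists the results.

| gradient | previous ratio | previous hardness | our ratio | our hardness |
|---|---|---|---|---|
| $1<\alpha<d-1$ | $O(\log n)$ | $51/50$ | $2\gamma\ln n+O(1)$ | $c\gamma\ln n$ |
| $d-1\le\alpha<d$ | $O(\log n)$ | $51/50$ | $5d+5$ | $d/20$ |
| $\alpha\ge d$ | $\approx 2.2d+0.61$ | $51/50$ | no improvement | $d/20$ |

*Table 1. Overview of Theorems 2.7, 3.2 and 3.4. The hardness results require $d\ge3$, and the bound $d/20$ requires $d$ to be sufficiently large.*

The algorithm is inspired by the *priority* version of the problem from [2], in which every point must be reached directly by an earlier point. We impose an arbitrary order on $P$ and ask that every point either share a ball with an earlier point or pay a penalty. This covering problem has no connectivity constraint, and it admits an approximation scheme.

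The main step is to show that the balls of an optimal broadcast leave only a small penalty. The penalty is caused by clusters of points that cross the *boundary* of a ball. The boundary has dimension $d-1$, which explains the threshold. Below the threshold, we use bundles of such clusters to encode set cover.

**Notation.** Throughout, $d\ge2$ and $\alpha>1$ are constants, $n\ge 2$, and the coordinates are rational. We describe the algorithm with exact arithmetic on powers of distances; rounding them to polynomially many bits has a negligible effect on the ratio. We call $p_i$ *earlier* than $p_j$ if $i<j$. The closed ball with center $c$ and radius $r$ is $B(c,r)$, and its cost is $r^\alpha$. In a *family* $\mathcal B$ of balls all centers belong to $P$, and $\mathrm{cost}(\mathcal B)$ is the total cost. The *candidates* are the balls $B(p,|pq|)$ with $p\ne q$ in $P$. We fix an optimal assignment $r^*$ and let $\mathcal B^*:=\{B(p,r^*(p)):r^*(p)>0\}$. By optimality, $\mathcal B^*$ consists of candidates. Finally, $[k]:=\{1,\dots,k\}$.

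## 2 An approximation algorithm in $\mathbb R^d$

### 2.1 A covering formulation

For $\tau\ge0$, let $G_\tau$ be the undirected graph on $P$ that joins points at distance at most $\tau$. Its components are the *$\tau$-clusters*. A point $p\ne p_0$ is a *$\tau$-leader* if it is the earliest point of its $\tau$-cluster. The cluster of a leader therefore does not contain $p_0$. Clusters only merge as $\tau$ grows, so each $p\neq p_0$ has a value $\ell(p)$ such that $p$ is a $\tau$-leader exactly when $\tau<\ell(p)$.

A ball *serves* $p$ if it contains both $p$ and a point earlier than $p$. Thus a ball serves all the points it contains except the earliest one. For a family $\mathcal B$, let $U_\tau(\mathcal B)$ be the number of $\tau$-leaders that no ball of $\mathcal B$ serves. The *penalty* of $\mathcal B$ is

$$
\mathrm{pen}(\mathcal B):=\sum_{p\ne p_0\text{ unserved}}\ell(p)^\alpha=\int_0^\infty\alpha\tau^{\alpha-1}U_\tau(\mathcal B)\,d\tau .
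$$

The penalty of the empty family is the cost of a minimum spanning tree, which may be far above $\mathrm{OPT}$. We now bound the penalty of $\mathcal B^*$.

### 2.2 Bounds on the penalty when $\alpha\ge d-1$

A ball *cuts* a cluster if it contains some but not all of its points. A packing argument shows that a unit ball cuts $O(\tau^{1-d})$ of the $\tau$-clusters for $\tau\le 1$. This suffices when $\alpha>d-1$, but for $\alpha=d-1$ the resulting integral diverges. The next lemma shows that the packing bound cannot be attained at many scales at once. Integrating cluster counts over $\tau$ is familiar from the volume arguments for minimum spanning trees [12]. Here we measure area on the bounding sphere instead.

**Lemma 2.1.** *Let $B$ be a ball of radius 1, let $\nu(\tau)$ be the number of $\tau$-clusters it cuts, and let $K:=2(d+1)8^{d-1}$. There is a function $a:(0,1]\to[0,1]$ such that*

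$$
\nu(\tau)\le 1+K\tau^{1-d}a(\tau)\quad\text{for }0<\tau\le1,\qquad\text{and}\qquad\int_0^1\frac{a(\tau)}{\tau}\,d\tau\le1 .
$$

*Proof.* Let $S$ be the boundary of $B$, and let $\mu$ be the uniform probability measure on $S$. Define

$$
A_\tau:=\{z\in S:\ 0.3\tau\le\mathrm{dist}(z,P)\le0.7\tau\},\qquad a(\tau):=\mu(A_\tau).
$$

For fixed $z$, the values $\tau$ with $z\in A_\tau$ lie in an interval whose endpoints have ratio $7/3$. By Fubini's theorem, $\int_0^1a(\tau)\,d\tau/\tau\le\ln(7/3)<1$.

Now fix $\tau$ with $\nu(\tau)\ge2$. For a $\tau$-cluster $C$, let $\widehat C$ be the union of the closed balls of radius $\tau/2$ around its points. These sets are connected and pairwise disjoint. If $C$ is cut, then $\widehat C$ meets $S$. Some other cluster is cut as well, so $S\not\subseteq\widehat C$. Since $S$ is connected, there is a point $y_C\in S$ with $\mathrm{dist}(y_C,C)=\tau/2$. By disjointness, also $\mathrm{dist}(y_C,P)=\tau/2$.

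Let $Y_C\subseteq S$ be the cap of angular radius $\tau/5$ around $y_C$. Its points are within distance $\tau/5$ of $y_C$, so $Y_C\subseteq A_\tau$. Put $\lambda:=2\tau/(5\pi)$. As $\sin(\lambda x)\ge\lambda\sin x$ on $[0,\pi/2]$, we have

$$
\mu(Y_C)=\frac{\lambda\int_0^{\pi/2}\sin^{d-2}(\lambda x)\,dx}{2\int_0^{\pi/2}\sin^{d-2}x\,dx}\ge\frac{\lambda^{d-1}}2\ge\frac12\Big(\frac\tau8\Big)^{d-1}.
$$

Suppose a point $z$ lies in the caps of $k$ different clusters. These clusters contain points $q_1,\dots,q_k$, one each, within distance $0.7\tau$ of $z$. For $i\ne j$ we have $|q_iq_j|^2>\tau^2>|zq_i|^2+|zq_j|^2$. Hence the vectors $q_i-z$ have pairwise negative inner products, which in $\mathbb R^d$ forces $k\le d+1$.

Summing over the cut clusters gives $\nu(\tau)\cdot\frac12(\tau/8)^{d-1}\le(d+1)a(\tau)$, as required. ∎

**Lemma 2.2.** *If $\alpha\ge d-1$, then $\mathrm{pen}(\mathcal B^*)\le12^d\cdot\mathrm{OPT}$.*

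*Proof.* Let $p$ be an unserved $\tau$-leader, with cluster $C$. As $p_0\notin C$, the optimal communication graph has an edge $(c,q)$ with $c\notin C$ and $q\in C$. Then $r^*(c)\ge|cq|>\tau$. If $B(c,r^*(c))$ contains $p$, then $p$ is its earliest point, because $p$ is unserved. Otherwise this ball cuts $C$.

Thus $U_\tau(\mathcal B^*)$ is at most the sum, over the balls of $\mathcal B^*$ of radius more than $\tau$, of one plus the number of $\tau$-clusters that the ball cuts. Let $\nu_c$ be the function of Lemma 2.1 for $B(c,r^*(c))$, after scaling the instance so that this ball has radius 1. For every $\alpha>1$ we obtain

$$
\mathrm{pen}(\mathcal B^*)\le\sum_{c:\,r^*(c)>0} r^*(c)^\alpha J_c,\qquad\text{where } J_c:=\int_0^1\alpha\tau^{\alpha-1}\big(1+\nu_c(\tau)\big)\,d\tau. \tag{1}
$$

Lemma 2.1 gives $J_c\le2+\alpha K\int_0^1\tau^{\alpha-d}a(\tau)\,d\tau$. If $d-1\le\alpha\le d$, the last integral is at most 1. If $\alpha>d$, it is at most $1/(\alpha-d+1)\le d/\alpha$. In both cases $J_c\le2+dK$.

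For $d=2,3,4$ the number $2+dK$ equals $98$, $1538$ and $20482$, each at most $12^d$. From $d\ge4$ to $d+1$ it grows by a factor at most $8(d+2)/d\le12$. Hence $2+dK\le12^d$ for all $d\ge2$. ∎

### 2.3 Bounds on the penalty when $\alpha<d-1$

Below the threshold we have two bounds, one for each term in the definition of $\gamma$.

**Lemma 2.3.** *Let $1<\alpha<d-1$, and let $2\mathcal B^*$ arise from $\mathcal B^*$ by doubling all radii. Then*

*(i) $\mathrm{pen}(\mathcal B^*)\le12^d\,n^{1-\alpha/(d-1)}\cdot\mathrm{OPT}$;*

*(ii) $\mathrm{pen}(2\mathcal B^*)\le\frac{2\alpha}{\alpha-1}\,n^{1-1/\alpha}\cdot\mathrm{OPT}$.*

*Proof.* (i) Split the integral $J_c$ in (1) at $\tau_0:=n^{-1/(d-1)}$. Use $\nu_c\le n$ below $\tau_0$ and Lemma 2.1 above it. This gives

$$
J_c\le2+n\tau_0^\alpha+\alpha K\tau_0^{\alpha-d+1}\le(3+\alpha K)\,n^{1-\alpha/(d-1)},
$$

and $3+\alpha K\le2+dK\le12^d$.

(ii) Put $L:=\sum_pr^*(p)$ and $r_{\max}:=\max_pr^*(p)$. Let $p$ be a $\tau$-leader not served by $2\mathcal B^*$, with cluster $C$. Take a path from $p_0$ to $p$ in the optimal communication graph, and let $(c,q)$ be its last edge that enters $C$. Then $r^*(c)>\tau$.

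If $p\in B(c,2r^*(c))$, then $p$ is the earliest point of this ball. At most $L/\tau$ points have range above $\tau$, so at most $L/\tau$ leaders are of this kind. Otherwise $|qp|>r^*(c)>\tau$. The path from $q$ to $p$ stays in $C$, so the ranges in $C$ sum to more than $\tau$. Again this happens for at most $L/\tau$ leaders.

Hence $U_\tau(2\mathcal B^*)\le2L/\tau$. For $\tau\ge r_{\max}$ the graph $G_\tau$ is connected and there are no leaders. Therefore $\mathrm{pen}(2\mathcal B^*)\le\frac{2\alpha}{\alpha-1}L\,r_{\max}^{\alpha-1}$. Finally, $r_{\max}\le\mathrm{OPT}^{1/\alpha}$, and $L\le n^{1-1/\alpha}\mathrm{OPT}^{1/\alpha}$ by Hölder's inequality. ∎

### 2.4 The algorithm and its analysis

The algorithm has a parameter $\rho\ge1$ and two phases. The first phase finds a family $\mathcal B$ that nearly minimizes

$$
\mathrm{val}_\rho(\mathcal B):=\mathrm{cost}(\mathcal B)+\mathrm{pen}(\mathcal B)/\rho .
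$$

The second phase adds balls greedily until the family is connected.

**The first phase.** We use dynamic programming on shifted grids, as in known schemes for covering by balls [5, 11], together with Chan's diagonal shifts [8]. The additional point is to handle the earliest point of each ball.

**Lemma 2.4.** *A family $\mathcal B$ with $\mathrm{val}_\rho(\mathcal B)\le\frac54\min_{\mathcal B'}\mathrm{val}_\rho(\mathcal B')$ can be computed in polynomial time.*

*Proof.* Shrinking balls shows that the minimum is attained by a family of candidates. Fix an odd integer $b\ge10d2^d$ and a number $\eta=2^{-h}$, with $h$ a positive integer, such that $(1+4b\sqrt d\,\eta)^\alpha\le1.1$. For a candidate $B$ of radius $r$, let $L(B)$ be the power of two with $2br<L(B)\le4br$. Let $L^*$ be the largest of these values.

For a shift $j\in\{0,\dots,b-1\}$, consider the grids of half-open cubes that have a vertex at $(jL^*/b)(1,\dots,1)$, one grid for each side length $L(B)$ that occurs. The grids are nested, so their cells containing points of $P$ form a forest of polynomial size.

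Split each cell $Q$ of side $L$ into subcubes of side $\eta L$. A subcube that meets $P$ defines at most two *atoms* of $Q$: the set consisting of its earliest point, and the set of its other points. A cell has a constant number of atoms. If $Q'$ is a descendant of $Q$, then each atom of $Q'$ is contained in an atom of $Q$. Indeed, a point that is not the earliest in a subcube is not the earliest in any larger subcube containing it.

Let $B$ be a candidate of radius $r$, and let $Q$ be a cell of side $L(B)$ that meets $B$. The *piece* of $B$ at $Q$ is the union of the atoms of $Q$ that contain a point served by $B$. Its price is $1.1r^\alpha$. The *piece problem* is to choose pieces so as to minimize their total price plus the sum of $\ell(p)^\alpha/\rho$ over the points $p\ne p_0$ in no chosen piece.

*From pieces to balls.* Increase the radius of $B$ by the factor $1+4b\sqrt d\,\eta$. The new ball costs at most $1.1r^\alpha$, and it contains every subcube of side $\eta L(B)$ that meets $B$. It serves every point of every piece of $B$. For an atom of the first kind, $B$ already serves its point. For an atom of the second kind, the new ball contains the whole subcube, including its earliest point. So any solution of the piece problem yields a family of no larger value.

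*From balls to pieces.* Take an optimal family of candidates and choose all their pieces. These contain all served points. Since $b$ is odd, the offsets $jL^*/b$ modulo $L(B)$ run through the $b$ multiples of $L(B)/b$. The diameter of $B$ is less than $L(B)/b$. So in each coordinate direction, $B$ meets a hyperplane of its grid for at most one shift. It follows that $B$ has at most one piece for all but $d$ shifts, and it never has more than $2^d$. Averaged over the shifts, it has at most $1+d2^d/b\le1.1$ pieces. For some shift, the optimum of the piece problem is therefore at most $1.21\min_{\mathcal B'}\mathrm{val}_\rho(\mathcal B')$.

*Solving the piece problem.* For a cell $Q$ and a union $X$ of its atoms, let $F(Q,X)$ be the optimum for the points of $(P\cap Q)\setminus X$, using only pieces at $Q$ and its descendants. The pieces at $Q$ form a constant number of distinct point sets, and we keep the cheapest copy of each. To compute $F(Q,X)$, try every subset of them, and let $X'$ be the union of $X$ and this subset. Add to its price the sum of $F(Q',X'\cap Q')$ over the children $Q'$ of $Q$. Each $X'\cap Q'$ is a union of atoms of $Q'$, so these values are defined. If $Q$ is a leaf, add instead the charges for the points of $(P\cap Q)\setminus X'$.

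The optimum is the sum of $F(Q,\emptyset)$ over the roots. We compute it for all $b$ shifts and keep the best solution. ∎

**The second phase.** This phase follows the method of Caragiannis et al. [6]. The difference is that it starts from the family $\mathcal B$ instead of from a minimum spanning tree.

For a family $\mathcal X$, let $G_\tau(\mathcal X)$ arise from $G_\tau$ by also joining any two points that lie in a common ball of $\mathcal X$. Let $k_\tau(\mathcal X)$ be its number of components minus one, and put

$$
W(\mathcal X):=\int_0^\infty\alpha\tau^{\alpha-1}k_\tau(\mathcal X)\,d\tau .
$$

Then $W(\mathcal X)=0$ if and only if $G_0(\mathcal X)$ is connected. Starting with $\mathcal X=\mathcal B$, and as long as $W(\mathcal X)>0$, we add the candidate that gives the largest decrease of $W$ per unit of cost.

**Lemma 2.5.** *The second phase ends after at most $n^2$ steps, with $\mathrm{cost}(\mathcal X)\le\mathrm{val}_\rho(\mathcal B)+\mathrm{OPT}\cdot\ln\rho$.*

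*Proof.* We claim that in each step the decrease per unit of cost is at least $\max\{1,W(\mathcal X)/\mathrm{OPT}\}$.

Let $p,q$ be a closest pair of points in different components of $G_0(\mathcal X)$. Adding $B(p,|pq|)$ decreases $k_\tau$ for every $\tau<|pq|$. So it decreases $W$ by at least its cost $|pq|^\alpha$.

Next, a ball that meets $k$ components of $G_\tau(\mathcal X)$ decreases $k_\tau$ by $k-1$. As $G_0(\mathcal B^*)$ is connected, these numbers sum to at least $k_\tau(\mathcal X)$ over the balls of $\mathcal B^*$. By integration, the decreases of $W$ offered by the individual balls of $\mathcal B^*$ sum to at least $W(\mathcal X)$. Their costs sum to $\mathrm{OPT}$, which proves the claim. In particular, no candidate is added twice.

By the claim, a step that takes $W$ from $w$ to $w'$ costs at most $\int_{w'}^w\min\{1,\mathrm{OPT}/x\}\,dx$. The total cost of the added balls is thus at most

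$$
\int_0^{W(\mathcal B)}\min\Big\{1,\frac{\mathrm{OPT}}x\Big\}dx\le\frac{W(\mathcal B)}\rho+\int_0^{\rho\,\mathrm{OPT}}\Big(\min\Big\{1,\frac{\mathrm{OPT}}x\Big\}-\frac1\rho\Big)dx=\frac{W(\mathcal B)}\rho+\mathrm{OPT}\ln\rho .
$$

Finally, in a component of $G_\tau(\mathcal B)$ that avoids $p_0$, the earliest point is an unserved $\tau$-leader. Hence $k_\tau(\mathcal B)\le U_\tau(\mathcal B)$, and so $W(\mathcal B)\le\mathrm{pen}(\mathcal B)$. ∎

**Lemma 2.6.** *If $G_0(\mathcal X)$ is connected, then a feasible assignment of cost at most $2\,\mathrm{cost}(\mathcal X)$ can be computed in polynomial time.*

*Proof.* By connectivity, we can order the balls so that each contains $p_0$ or a point of $P$ from a previous ball. Call one such point its *entry*. Give each point the largest radius of a ball of which it is the entry or the center, or range zero if there is no such ball. The entry of a ball reaches its center, and the center reaches the whole ball. By induction all points are reached, and each ball is paid for at most twice. ∎

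Combining the lemmas gives the upper bounds.

**Theorem 2.7.** *For fixed $d\ge2$ and $\alpha>1$, the broadcast range-assignment problem in $\mathbb R^d$ has a deterministic polynomial-time algorithm with approximation ratio*

*(i) $5d+5$, if $\alpha\ge d-1$;*

*(ii) $2\gamma\ln n+O(1)$, if $\alpha<d-1$, where $\gamma=\min\{1-\frac1\alpha,1-\frac\alpha{d-1}\}$ and the additive term depends only on $d$ and $\alpha$.*

*Proof.* By Lemmas 2.4–2.6, the output costs at most $\frac52\mathrm{val}_\rho(\mathcal B')+2\,\mathrm{OPT}\ln\rho$, for every family $\mathcal B'$.

For (i), take $\rho=12^d$. Lemma 2.2 gives $\mathrm{val}_\rho(\mathcal B^*)\le2\,\mathrm{OPT}$, and $2\ln12<5$.

For (ii), run the algorithm with $\rho$ equal to each of the two factors in Lemma 2.3, and return the cheaper result. In the first run $\mathrm{val}_\rho(\mathcal B^*)\le2\,\mathrm{OPT}$. In the second, $\mathrm{val}_\rho(2\mathcal B^*)\le(2^\alpha+1)\mathrm{OPT}$. ∎

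## 3 Hardness of approximation in $\mathbb R^d$

In this section $d\ge3$ and $D:=d-1$.

### 3.1 A set-cover construction

Since $\alpha>1$, a densely sampled curve carries a message almost for free. Such curves are standard in hardness proofs for range assignment [9, 13]. We arrange them so that they come close to each other only at prescribed hubs.

A *layout* consists of a finite set $\mathcal W$ of *wires*, a radius $R\ge1$, and non-empty sets $\mathcal W_1,\dots,\mathcal W_m$ with union $\mathcal W$, called *hubs*. In hub $j$, the wires $\omega\in\mathcal W_j$ have distinct *tips* $z_j(\omega)\in\mathbb Z^D\setminus\{0\}$ of norm at most $R$. The *separation* $\sigma\ge1$ is the smallest distance between two tips of the same hub, or between a tip and the origin. Let $I:=\sum_j|\mathcal W_j|$.

**Lemma 3.1.** *Given a layout and an integer $\Lambda\ge R$, we can construct in time polynomial in $I$ and $\Lambda$ an instance of $n$ points in $\mathbb R^d$ with the following properties.*

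*(i) $\ln n=O\big(\frac\alpha{\alpha-1}\ln(dI\Lambda)\big)$, with an absolute implied constant.*

*(ii) If $k$ hubs together contain all wires, then $\mathrm{OPT}\le kR^\alpha+1$.*

*(iii) For every feasible assignment $r$ with all ranges at most $\Lambda$, there is a set of points, called transmitters, as follows. Each transmitter $c$ has range $r(c)\ge\sigma$, a hub $j(c)$, and a set $\mathcal W(c)\subseteq\mathcal W_{j(c)}$ whose tips in that hub have pairwise distances at most $2r(c)$. The sets $\mathcal W(c)$ cover $\mathcal W$.*

*Proof.* Write points as $(x,h)$, with $x\in\mathbb R^D$ and *height* $h$. Identify the wires with $1,\dots,|\mathcal W|$. Let $e_1,e_2$ be the first two unit vectors of $\mathbb R^D$, and put $o_j:=5\Lambda j\,e_2$. Sort the $I$ pairs $(j,\omega)$ with $\omega\in\mathcal W_j$ by non-increasing first coordinate of $z_j(\omega)$. For the pair of rank $i$, with tip $z$, draw

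- a vertical *post* from $(o_j+z,0)$ to $(o_j+z,3\Lambda i)$;
- an *arm* from the top of the post in direction $e_1$, until the first coordinate is $5\Lambda\omega$;
- a *link* from there to $(5\Lambda\omega e_1,3\Lambda i)$, which moves coordinates $2,\dots,D$ to zero one at a time.

Wire $\omega$ consists of its posts, arms and links, together with a vertical *spine* from $(5\Lambda\omega e_1,3\Lambda)$ to $(5\Lambda\omega e_1,3\Lambda I)$. We add a *source wire*. It consists of a vertical *stem* from $(o_j,0)$ to $(o_j,-3\Lambda)$ for each hub $j$, and a *base* segment through the lower ends of the stems. The source is $(o_1,0)$. Every wire is a connected set. Label the points of a post or arm with its tip, and the points of a stem with $0$.

> *Claim.* If two points of different wires are within distance $2\Lambda$, then both lie on posts, arms or the stem of one hub. Their distance is at least the distance between their labels.
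>
> *Proof.* The base is at least $3\Lambda$ below all other wires, and the stems are at least $3\Lambda$ below all arms, links and spines. Arms and links of different pairs differ in height by at least $3\Lambda$. The links and spine of $\omega$ have first coordinate $5\Lambda\omega$, so they are at least $4\Lambda$ from all posts and from the links and spines of other wires. The posts, arms and stem of hub $j$ have second coordinate within $\Lambda$ of $5\Lambda j$, so they are at least $3\Lambda$ from those of other hubs and from all spines.
>
> So one of the points lies on a post, with tip $z'$ say, and the other lies on a post, the stem or an arm of the same hub. In the first two cases the distance bound is immediate. In the last case, let $z$ be the tip of the arm. The post has larger rank than the arm, since otherwise it would end at least $3\Lambda$ below it. Hence $z'_1\le z_1$, and so $\|z+te_1-z'\|\ge\|z-z'\|$ for all $t\ge0$. ◁

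All segments are axis-parallel with integer endpoints, and their total length is $L=O(dI^2\Lambda)$. Choose an integer $g$ between $(2L)^{1/(\alpha-1)}$ and twice this number, and place points along all segments at spacing $1/g$. Then $n\le2gL$, which proves (i).

Giving every point range $1/g$ makes each wire strongly connected, at total cost at most $2Lg^{1-\alpha}\le1$. With range $R$, the point $(o_j,0)$ reaches all wires of hub $j$. This proves (ii).

For (iii), call $c$ a transmitter if it reaches a point of another wire directly. Let $\mathcal W(c)$ consist of the wires of $\mathcal W$, other than its own, that it reaches directly. Every wire of $\mathcal W$ has to be entered, so these sets cover $\mathcal W$. The other assertions follow from the claim. ∎

### 3.2 A lower bound for all $\alpha>1$

Trevisan [17] proved that set cover with sets of size at most $B$ is NP-hard to approximate within $\ln B-O(\ln\ln B)$, for every sufficiently large constant $B$. A hub has room for exponentially many well-separated tips, so this gives a lower bound linear in $d$.

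**Theorem 3.2.** *There is a constant $d_0$ such that, for all $d\ge d_0$ and all $\alpha>1$, the broadcast range-assignment problem in $\mathbb R^d$ is NP-hard to approximate within a factor $d/20$.*

*Proof.* By Hoeffding's inequality, at most an $e^{-D/8}$ fraction of $\{-1,1\}^D$ lies within Hamming distance $D/4$ of a given vector. A greedy choice thus yields $B:=\lceil e^{D/8}\rceil$ vectors with pairwise Hamming distances at least $D/4$. They have norm $R:=\sqrt D$ and pairwise Euclidean distances at least $R$.

Take a set-cover instance with $m$ sets of size at most $B$ and optimum $k^*$. Use its elements as wires, its sets as hubs, and these vectors as tips. Then $\sigma=R$. Apply Lemma 3.1 with $\Lambda=\lceil mR\rceil$. By (ii), $\mathrm{OPT}\le2k^*R^\alpha$.

Conversely, a feasible assignment of cost $\kappa R^\alpha$ yields a cover of size at most $\kappa$. If some range exceeds $\Lambda$, then $\kappa\ge m$ and we take all sets. Otherwise there are at most $\kappa$ transmitters, and we take their hubs.

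A $(d/20)$-approximation for broadcast therefore gives a $(d/10)$-approximation for set cover. For large $d$, this is below $\ln B-O(\ln\ln B)$. ∎

### 3.3 A lower bound when $\alpha<d-1$

A logarithmic gap requires sets of unbounded size. In fixed dimension the tips must then be much closer to each other than to the center of the hub, so entering a single wire is cheap. We compensate by representing each element by $M$ wires. Entering them one at a time costs at least $M$, whereas the cost of a whole hub grows like $M^{\alpha/(d-1)}$. This is where we use $\alpha<d-1$.

Transmissions of intermediate range remain a threat, since they buy a part of a hub. We therefore divide each hub into patches, and we distribute the wires over the patches so that parts of different hubs behave roughly like independent sets of wires.

The next lemma does this with polynomially many wires. It is a variant of the hitting set for combinatorial rectangles of Linial, Luby, Saks and Zuckerman [15], and its proof follows their construction. Bhaskara, Desai and Srinivasan [4] give related strengthenings. We include a proof because we need the fraction in (ii) to be independent of $q$.

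**Lemma 3.3.** *Given $m$ and powers of two $q$ and $t$, we can construct in time $(mq2^t)^{O(1)}$ a list $\Phi$ of maps $[m]\to[q]$ with the following properties.*

*(i) For every $j$, the value $\varphi(j)$ of a uniformly random entry $\varphi$ of $\Phi$ is uniform on $[q]$.*

*(ii) Let $T_1,\dots,T_m\subseteq[q]$ have densities $x_j:=|T_j|/q\le1/4$, with $\sum_jx_j\le t$. Then at least a $2^{-328t}$ fraction of the entries satisfy $\varphi(j)\notin T_j$ for all $j$.*

*Proof.* Let $s$ be the smallest power of two that is at least $\max\{m,q,81t\}$. We use an explicit regular multigraph on $s^2$ vertices whose degree is an absolute constant and whose non-trivial normalized eigenvalues have absolute value at most $1/8$. A fixed power of the Margulis–Gabber–Galil expander has these properties [14, Section 8].

> *Claim.* If the vertex sets $A_1,\dots,A_k$ have density at least $1/2$, then a random walk $v_1,\dots,v_k$ from a uniform start satisfies $v_i\in A_i$ for all $i$ with probability at least $8^{-k}$.
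>
> *Proof.* Let $A$ have density at least $1/4$. For a uniform vertex, the fraction of its edges that lead into $A$ has mean at least $1/4$ and variance at most $\frac1{64}\cdot\frac14$. By Chebyshev's inequality, this fraction is below $1/8$ for at most a quarter of the vertices. Put $A'_k:=A_k$, and let $A_i'$ consist of the vertices of $A_i$ with at least $1/8$ of their edges leading into $A'_{i+1}$. By backward induction, each $A'_i$ has density at least $1/4$. The walk stays in these sets with probability at least $\frac14\cdot8^{-(k-1)}$. ◁

Identify the vertices with $\mathbb F_s^2$, and $[m]$ with a subset of $\mathbb F_s$. For a power of two $k\le s$, a vertex $(y,y')$ *hashes* $j$ to one of $k$ classes, given by the first $\log_2k$ bits of $yj+y'$. For a uniform vertex, two distinct indices collide with probability $1/k$. The *value* of the vertex is the element of $[q]$ given by the first $\log_2q$ bits of $y$.

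We generate $\varphi$ by four independent uniform choices.

1. Choose a vertex, and use it to hash $[m]$ into $t$ *buckets*.
2. Choose a vector $(k_1,\dots,k_t)$ of powers of two with $\sum_ik_i\le81t$. There are at most $2^{81t}$ such vectors.
3. Choose a walk with $t$ vertices, and use its $i$-th vertex to hash bucket $i$ into $k_i$ *parts*. Number all the parts consecutively.
4. Choose a walk with $81t$ vertices. For $j$ in the $i$-th part, let $\varphi(j)$ be the value of its $i$-th vertex.

The list $\Phi$ has one entry for each outcome, so its length is at most $s^62^{O(t)}$. Each vertex of the last walk is uniform, which gives (i).

For (ii), define the *load* of a set of indices as the sum of their $x_j$. The bucket loads $L_i$ satisfy

$$
\mathbb E\sum_iL_i^2\le\sum_jx_j^2+\frac1t\Big(\sum_jx_j\Big)^2\le\frac{5t}4 .
$$

So with probability at least $1/2$, step 1 gives $\sum_iL_i^2\le5t/2$. Assume this happens. Let $k_i$ be the smallest power of two that is at least $\max\{1,16L_i^2\}$. Then $\sum_ik_i\le t+32\sum_iL_i^2\le81t$, and step 2 picks this vector with probability at least $2^{-81t}$.

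Suppose bucket $i$ is hashed by a uniform vertex. The sum of $x_jx_{j'}$ over the ordered pairs $j\ne j'$ in a common part has mean at most $L_i^2/k_i\le1/16$. A part of load $L>1/2$ contributes at least $L^2-L/4>1/8$ to this sum. Hence at least half of the vertices split the bucket into parts of load at most $1/2$. By the claim, step 3 achieves this for all buckets with probability at least $8^{-t}$.

For a part of load at most $1/2$, at least half of the vertices have a value outside all sets $T_j$ with $j$ in that part. By the claim, step 4 succeeds for all parts with probability at least $8^{-81t}$. The product of the four probabilities is at least $2^{-1-81t-3t-243t}\ge2^{-328t}$. ∎

We can now prove the logarithmic lower bound.

**Theorem 3.4.** *There is an absolute constant $c>0$ such that, for all $d\ge3$ and $1<\alpha<d-1$, the broadcast range-assignment problem in $\mathbb R^d$ is NP-hard to approximate within a factor $c\gamma\ln n$, where $\gamma=\min\{1-\frac1\alpha,1-\frac\alpha{d-1}\}$.*

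*Proof.* We use the following form of the hardness of set cover [16, 10]. There is an absolute constant $c_0>0$ such that, given an integer $k$ and an instance with at most $N$ elements and at most $N$ sets, it is NP-hard to distinguish $k^*\le k$ from $k^*>c_0k\ln N$. Here $k^*$ is the size of a minimum cover. Let the sets be $S_1,\dots,S_m$, all non-empty. We may assume that $N$ exceeds any given constant depending on $d$ and $\alpha$.

**The layout.** Let $t$ be the power of two with $\ln N\le t<2\ln N$, so that $2^{-328t}\ge N^{-500}$. Choose an integer $u$ between $N^{503/(D-\alpha)}$ and twice this number. Let $V$ be the volume of the unit ball in $\mathbb R^D$.

Consider the cubes $v+[0,1)^D$, with $v\in\mathbb Z^D\setminus\{0\}$, that lie in the ball of radius $u$ around the origin. Their number is between $V(u-\sqrt D)^D-1$ and $Vu^D$. Let $q$ be the largest power of two not exceeding this number, and select $q$ of the cubes. For large $N$ we have $Vu^D/4\le q\le Vu^D$.

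Let $\Phi$ be the list from Lemma 3.3, and let $M$ be its length. By Lemma 3.3(i), $M/q$ is a positive integer. Put

$$
w:=\big\lceil(NM/q)^{1/D}\big\rceil,\qquad R:=uw,\qquad\Lambda:=NR .
$$

Scale the selected cubes by $w$, and call the results the *patches* $1,\dots,q$. Each patch contains $w^D$ integer points, all non-zero and of norm at most $R$.

There is a wire $(e,\varphi)$ for every element $e$ and every entry $\varphi$ of $\Phi$. Hub $j$ contains the wires with $e\in S_j$, and the tip of $(e,\varphi)$ in this hub is placed in patch $\varphi(j)$. By Lemma 3.3(i), a patch of a hub receives at most $NM/q\le w^D$ tips, so the tips can be chosen distinct. We apply Lemma 3.1 to this layout. It gives $\mathrm{OPT}\le2k^*R^\alpha$.

**From an assignment to a cover.** Write $\mathrm{OPT}=\kappa R^\alpha$. We show that

$$
k^*\le55\kappa+1. \tag{2}
$$

This is clear if $\kappa>N$. Otherwise all optimal ranges are at most $\Lambda$, and Lemma 3.1(iii) applies. We say that a transmitter $c$ *reaches* the wires in $\mathcal W(c)$. Call it *small* if its range is less than $d^2w$, and *large* otherwise.

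A transmitter has range $r\ge1$, and the tips of the wires it reaches are distinct integer points at pairwise distances at most $2r$. So it reaches at most $(2r+1)^D\le(3r)^D$ wires. The number of wires reached by small transmitters is therefore at most

$$
3^D(d^2w)^{D-\alpha}\cdot NR^\alpha\le(3d^2)^DNu^\alpha w^D\le\frac{4(6d^2)^D}{V}\,N^2u^{\alpha-D}M<N^{-500}M. \tag{3}
$$

Here we used $w^D\le2^DNM/q$, then $u^{D-\alpha}\ge N^{503}$, and that $N$ is large.

Now consider a large transmitter of range $r$. It *touches* the patches of its hub that contain the tip of a wire it reaches. The union of these patches has diameter at most $2r+2\sqrt D\,w\le2r(1+1/D)$. By the isodiametric inequality, the volume of this union is at most that of a ball of the same diameter, which is less than $2.75\,Vr^D$. The fraction of patches touched is thus at most

$$
\min\Big\{1,\frac{2.75\,Vr^D}{qw^D}\Big\}\le\min\{1,11(r/R)^D\}\le11(r/R)^\alpha .
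$$

Let $T_j\subseteq[q]$ be the set of patches touched by the large transmitters of hub $j$, and let $x_j:=|T_j|/q$. Then $\sum_jx_j\le11\kappa$. Call $S_j$ *heavy* if $x_j>1/4$. There are at most $44\kappa$ heavy sets.

Let $e$ be an element that lies in no heavy set. We claim that $\sum_{j:e\in S_j}x_j>t$. Suppose not, and apply Lemma 3.3(ii) with $T_j$ replaced by the empty set whenever $e\notin S_j$. It shows that at least $N^{-500}M$ wires $(e,\varphi)$ are reached by no large transmitter. By (3), one of them is reached by no transmitter at all, a contradiction.

Now take all heavy sets, and also take each set $S_j$ independently with probability $x_j$. Each element remains uncovered with probability at most $\exp(-t)\le1/N$. Add one set for each uncovered element. The resulting cover has expected size at most $44\kappa+11\kappa+1$, which proves (2).

**The gap.** If $k^*\le k$, then $\mathrm{OPT}\le2kR^\alpha$. If $k^*>c_0k\ln N$, then $\mathrm{OPT}\ge\frac1{55}(c_0k\ln N-1)R^\alpha$. For large $N$, these bounds differ by a factor of more than $(c_0/111)\ln N$.

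It remains to compare $N$ with $n$. In what follows $N$ is large and all implied constants are absolute. Both $\ln u$ and $\ln q$ are $O(\ln N/(1-\alpha/D))$. Since $M=(Nq)^{O(1)}$, $I\le N^2M$ and $\Lambda\le N^2Mu$, the same bound holds for $\ln(dI\Lambda)$. So the reduction takes polynomial time, and Lemma 3.1(i) gives

$$
\ln n=O\Big(\frac{\ln N}{(1-1/\alpha)(1-\alpha/D)}\Big).
$$

The product of $1/\alpha$ and $\alpha/D$ is at most $1/2$, so one of them is at most $1/\sqrt2$. Hence the denominator is at least $\gamma/4$, and $\ln N=\Omega(\gamma\ln n)$. ∎

## 4 Concluding Remarks

Unless P = NP, Euclidean broadcast range assignment with $\alpha>1$ has a constant-factor approximation exactly when $\alpha\ge d-1$. The best ratio is $\Theta(d)$ in that range and $\Theta(\gamma\log n)$ below it. In three dimensions the free-space gradient $\alpha=2$ lies exactly on the boundary: it admits ratio 20, while every fixed gradient strictly between 1 and 2 is logarithmically hard.

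We have not optimized the constants. The constant $c$ in Theorem 3.4 is tiny, and the running time in Lemma 2.4 depends heavily on $d$ and $\alpha$. It would be useful to have a practical algorithm with a small ratio for $\alpha=2$ in $\mathbb R^3$. We also leave open whether the same threshold governs multicast, where only some of the points have to be reached, and whether a constant ratio can be maintained for $d-1\le\alpha<d$ with few range changes per update, in the spirit of [2, 3].
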